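\documentclass[aps,prl,onecolumn,nofootinbib,showpacs]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,bm}

\begin{document}

\title{Strange Attractors in Parabolic, Wedge, and Hyperbolic
Dissipative Gravitational Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a particle which falls under gravity and bounces inelastically in a
horizontally shaken parabola, wedge, or hyperbola, with the restitution
coefficient decreasing linearly with the speed. Simulations have indicated
strange attractors for the wedge and the hyperbola, and regular motion for the
parabola. We prove that strange attractors exist for all three shapes. For an
open and dense set of wall steepnesses, each container has attractors with an
SRB measure for a positive-measure set of driving parameters. For an open set of
driving parameters it has attractors on which every orbit is unstable and the
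Kaplan--Yorke dimension exceeds two. Both results follow from a reduction of the
collision map, at high frequency, to the three-dimensional H\'enon map.
\end{abstract}

\pacs{05.45.-a, 05.45.Ac, 05.45.Df}

\maketitle

A particle bouncing in a container under constant gravity is one of the simplest
mechanical systems in which regular and chaotic motion can be compared. If the
container rests and the collisions are elastic, the outcome is decided by the
shape. The parabola is integrable \cite{kor}. The acute wedge has a mixed phase
space \cite{leh}, and the obtuse one has a positive Lyapunov exponent almost
everywhere \cite{woj}. The hyperbola interpolates between the parabola and the
wedge \cite{fer}.

Much less is known when the collisions dissipate energy and the container is
shaken to restore it. Feldt and Olafsen \cite{fel} realized this system in the
laboratory. G\'orski and Srokowski \cite{gs} modeled it with a speed-dependent
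restitution coefficient. They found numerically a limit cycle for the parabola,
and strange attractors with Kaplan--Yorke dimensions between 1.36 and 2.52 for
the wedge and the hyperbola. Hartl, Miller, and Mazzoleni \cite{har} simulated a
different collision law, with friction and rotation, and again found the parabola
regular and the wedge chaotic. We know of no published proof of a strange
attractor in any of these billiards. A horseshoe, such as the one known for the
bouncing-ball map \cite{hol}, would not suffice, since it need not attract a set
of positive volume.

In this Letter we prove that the model of Ref.~\cite{gs} has strange attractors
for each of the three shapes, the parabola included. We use several known ideas.
High frequency is treated as an anti-integrable limit \cite{aub}, and attractors
are sought near the phases at which the expansion fails, as islands are in the
standard map \cite{dua}. The rescaling to a H\'enon map follows the theory of
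homoclinic tangencies \cite{mv}, where degenerate tangencies are known to produce
the three-dimensional H\'enon map \cite{gmo,got}. The linear algebra is borrowed
from pole placement in control theory \cite{kai}. The new element is a family of
orbits with three consecutive impacts at the maximal wall velocity. We show that
these impacts can be tuned to turn the most unstable direction into the most
stable one.

Let the wall be $y=\gamma f(x-\bar x(t))$ with $\bar x=-A\sin\omega t$, where
(lengths in cm)
\begin{equation}
f(x)=0.26\,x^2,\qquad f(x)=1.85\,|x|,\qquad\text{or}\qquad
f(x)=\sqrt{40.3\,(1+0.08\,x^2)}.
\end{equation}
For the steepness factor $\gamma=1$ these are, up to vertical shifts, the
containers of Refs.~\cite{fel,gs}. The flight is ballistic in the laboratory
frame,\footnote{In the container frame this gives a term
$-A\omega(t-t_0)\cos\omega t_0$, which is missing from Eq.~(2) of Ref.~\cite{gs}
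as printed but follows from the change of frame stated there.} with
$g=981$~cm/s$^2$. A collision changes the velocity relative to the container
according to
\begin{equation}
\label{law}
{\bf v}^+=\varrho(|{\bf v}^-|)\,R\,{\bf v}^-,\qquad
\varrho(v)=\max(0.01,\,1-v/v_{cr}),\qquad v_{cr}=390\ \text{cm/s},
\end{equation}
where $R$ is the reflection in the tangent to the wall. The collision map
${\cal P}$ acts on four variables: the impact point, two velocity components, and
the driving phase. We denote its Lyapunov exponents by
$\lambda_1\ge\dots\ge\lambda_4$ and the Kaplan--Yorke dimension by $D_{KY}$.

\medskip\noindent
{\bf Theorem.} {\it For each of the three shapes there is an open and dense set
of $\gamma\in[1/2,2]$ for which all of the following hold.

(a) For every $\omega$ in some interval, and for a set of $A$ of positive
Lebesgue measure, ${\cal P}$ has an attractor carrying an ergodic
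Sinai--Ruelle--Bowen (SRB) measure. This measure gives the time averages for a
set of initial conditions of positive volume. It has
$\lambda_1>0>\lambda_1+\lambda_2$, so that $1<D_{KY}<2$.

(b) For a nonempty open set of $(A,\omega)$, ${\cal P}$ has a trapping region in
which every orbit has a positive maximal Lyapunov exponent. Every ergodic measure
in this region has $\lambda_1+\lambda_2>0$, so that $D_{KY}>2$.

(c) For a nonempty open set of $(A,\omega)$, ${\cal P}$ has an attracting
periodic orbit.}
\medskip

We deduce the Theorem from the following statement, in which
\begin{equation}
\label{henon}
{\cal H}(X,Y_1,Y_2,U)=(M_1-X^2+Y_1,\ M_2X+Y_2,\ BX,\ 0).
\end{equation}
The first three components form the three-dimensional H\'enon map,
$X_{i+1}=M_1-X_i^2+M_2X_{i-1}+BX_{i-2}$.

\medskip\noindent
{\bf Proposition.} {\it Fix a shape, an interval $I\subset[1/2,2]$, real numbers
$M_2$ and $B$, a bounded box in the variables $(X,Y_1,Y_2,U,M_1)$, and an
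accuracy. There exist $\gamma\in I$, an arbitrarily large $\omega$, an integer
$N$, local phase space coordinates $(X,Y_1,Y_2,U)$, and a nonconstant affine
function $A(M_1)$ such that ${\cal P}^N$ is defined on the box and agrees there
with ${\cal H}$, in the $C^3$ norm, to the given accuracy. For each $M_1$ this map
is an embedding, and its Jacobian varies by less than a factor of two.}
\medskip

Let us consider orbits which hit the right and the left wall in turn, and reflect
every second impact to the right wall. Put $h=1/\omega$ and $V=A\omega$. The
$n$th impact occurs at the distance $s_n$ from the axis of the container and at
the time $t_n=h(\pi m_n+\theta_n)$, where $m_n$ is an integer of the same parity
as $n$. The wall then has the inward displacement $D_n=hV\sin\theta_n$ and the
inward velocity $W_n=V\cos\theta_n$. With $T_n=t_{n+1}-t_n$, the flight has the
mean velocity components
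\[
u_n=\frac{s_n+s_{n+1}-D_n-D_{n+1}}{T_n},\qquad
w_n=\gamma\,\frac{f(s_{n+1})-f(s_n)}{T_n},
\]
and the relative velocities at the impact are
\begin{equation}
\label{vel}
{\bf v}^+_n=(W_n-u_n,\ w_n+gT_n/2),\qquad
{\bf v}^-_n=(W_n+u_{n-1},\ w_{n-1}-gT_{n-1}/2).
\end{equation}
Equations (\ref{law}) and (\ref{vel}) determine $(s_{n+1},t_{n+1})$ from the
state $(s_{n-1},t_{n-1},s_n,t_n)$.

Our starting point is the symmetric two-bounce cycle with $\theta_n=0$. We label
it by the value $r$ of the restitution coefficient and the slope $p$ of the wall
at the impact. Put $q=p^2$, $\alpha=1+q$, $\kappa=(1-r)/(1+r)$, and
\begin{equation}
\label{cycle}
u=\Lambda(\kappa^2+q),\quad w=\Lambda p(1-\kappa^2),\quad W=\Lambda\kappa\alpha,
\quad T=2w/g,\quad s=uT/2.
\end{equation}
Then ${\bf v}^\pm=(W\mp u,\pm w)=\Lambda(1\mp\kappa){\bf n}_\pm$, where
${\bf n}_\pm=(\kappa\mp q,\pm p(1\pm\kappa))$. The vectors ${\bf n}_\pm$ are
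mirror images in the tangent $(1,p)$, and $|{\bf n}_\pm|^2=(\kappa^2+q)\alpha$.
Hence Eq.~(\ref{law}) holds for $r>0.01$ if $\Lambda>0$ is fixed by
$|{\bf v}^-|=(1-r)v_{cr}$. This yields
\begin{equation}
\label{sgam}
s=r(1-r)^2\,\frac{v_{cr}^2\,p}{g\,\alpha},\qquad \gamma=p/f'(s).
\end{equation}

Orbits close to this cycle have no additional collisions when $h$ is small.
Indeed, $w+pu=\Lambda p\alpha>pW$, so near both ends of a flight the normal speed
of the particle exceeds that of the wall at every phase. In the rest of the
flight the height of the cycle above the resting wall is positive, being concave
in time, while the wall moves only by $O(h)$.

We work in the connected region
$\Omega=\{0\le r<1/20,\ p>0,\ rq<1/5\}$. The part $r\le0.01$ serves only for
analytic continuation of our formulas. Every $\gamma\in[1/2,2]$ is attained in
$\Omega$ with $r>0.01$. For the wedge we take $r=0.012$ and $p=1.85\gamma$. For
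the other shapes we take $r=0.03$, and Eq.~(\ref{sgam}) becomes
$\alpha s/p\approx4.38$ with $p=\gamma f'(s)$. The left side tends to
$1/(\gamma f''(0))<4$ as $s\to0$ and to infinity as $s\to\infty$, so there is a
solution. It has $\alpha<4.6$, since $s/p\ge1/(0.52\gamma)$.

Now we linearize about the cycle. Let $\sigma_n=\delta s_n$, $\tau_n=\delta t_n$,
and $\eta_n=T\delta W_n$, and treat $\eta$ for the moment as independent. Let
$\lambda$ denote the shift, $(\lambda\sigma)_n=\sigma_{n+1}$. Since
$\delta D_n=W\tau_n$, Eq.~(\ref{vel}) gives
\begin{equation}
\label{dv}
\begin{split}
T\delta{\bf v}^+&=\big(\eta-(1+\lambda)\sigma,\ p(\lambda-1)\sigma\big)
+\lambda{\bf b}_0\tau,\\
T\delta{\bf v}^-&=\big(\eta+(1+\lambda^{-1})\sigma,\ p(1-\lambda^{-1})\sigma\big)
-{\bf b}_0\tau,
\end{split}
\end{equation}
with ${\bf b}_0=(W+u,w)+\lambda^{-1}(W-u,-w)$. The derivative of the law
(\ref{law}) with respect to the velocity is
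${\cal D}=R\,[r+(r-1){\bf n}_-{\bf n}_-^{\sf T}/|{\bf n}_-|^2]$. The curvature
enters through $\chi=sf''(s)/f'(s)$, which equals $1$, $0$, and
$1/(1+0.08s^2)$ for the three shapes. If $J$ is the rotation by $\pi/2$, the
linearized law reads
\begin{equation}
\label{lin}
\begin{gathered}
{\bf a}\sigma+{\bf b}\tau+{\bf d}\eta=0,\qquad
{\bf b}=(\lambda+{\cal D}){\bf b}_0,\qquad {\bf d}=(1-{\cal D})(1,0),\\
{\bf a}=(-1-\lambda,\ p(\lambda-1))
-{\cal D}(1+\lambda^{-1},\ p(1-\lambda^{-1}))
-\frac{4\chi p}{u\alpha}J{\bf v}^+ .
\end{gathered}
\end{equation}
If instead the flight times are varied at fixed phases, ${\bf b}\tau$ is replaced
by $\hat{\bf b}\,\delta T$, where
$\hat{\bf b}=(1+\lambda^{-1}{\cal D})(u,w)$. Using the planar cross product we
define the Laurent polynomials
\begin{equation}
Z={\bf d}\times{\bf a},\qquad S={\bf b}\times{\bf d},\qquad
P={\bf a}\times{\bf b},\qquad \hat P={\bf a}\times\hat{\bf b}.
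\end{equation}
Subscripts on $Z$ and $P$ will denote the coefficients of the powers of
$\lambda$. All coefficients are analytic in $\Omega$. Elimination of $\eta$ from
Eq.~(\ref{lin}) gives the constraint $Z\sigma=S\tau$. For any sequence $e$,
Eq.~(\ref{lin}) is solved by
\begin{equation}
\label{flat}
\sigma=Se,\qquad \tau=Ze,\qquad \eta=Pe .
\end{equation}
Since $\det{\cal D}=r(1-2r)$, the extreme coefficients of $P$ satisfy
\begin{equation}
\label{det}
P_2=-(w+pu+pW)\ne0,\qquad P_{-2}/P_2=r^2(2r-1).
\end{equation}

We need to locate the roots of $Z$. For $\tau=0$, the changes of the speed and of
the direction in Eq.~(\ref{law}) are, by Eq.~(\ref{dv}),
\begin{align*}
\frac{2\Phi}{1+r}\,\eta&=-\big[(2q+\kappa q-\kappa)\lambda-2r\kappa\alpha
+(1-2r)(\kappa+2q-\kappa q)\lambda^{-1}\big]\sigma,\\
4\kappa\,\eta&=\big[(1+\kappa)(1+2\kappa-q)\lambda+2\alpha-4(1-\kappa^2)\chi
+(1-\kappa)(1-2\kappa-q)\lambda^{-1}\big]\sigma,
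\end{align*}
where $\Phi=(1-r)^2-r(1+r)q$. Eliminating $\eta$ we find, up to a common nonzero
factor,
\begin{equation}
\label{Z}
\begin{split}
Z_1&=2(1-r)^3+(1+r)(2-3r-r^2)q+r(1+r)^2q^2,\\
Z_0&=\Phi\,[(1+r)^2\alpha-8r\chi]-2r(1+r)(1-r)^2\alpha,\\
Z_{-1}&=(1-r^2)(1-2r)[1-r+(1+3r)q]-r\Phi\,[1-3r+(1+r)q].
\end{split}
\end{equation}
In $\Omega$ we have $0.69\le\Phi\le1$ and $0\le\chi\le1$. Hence, in this
normalization,
\[
1.7\le Z_1/\alpha\le2.3,\qquad 0.3\le Z_0/\alpha\le1.2,\qquad
0.75\le Z_{-1}/\alpha\le1.1 .
\]
Thus $Z$ has two conjugate roots $\zeta,\bar\zeta$, neither real nor purely
imaginary, and
\begin{equation}
\label{zeta}
0.3<|\zeta|^2=Z_{-1}/Z_1<0.7 .
\end{equation}

The true wall imposes a relation $\eta_n=k_n\tau_n$, where the gain $k_n$ depends
on the phase of the impact. A special role will be played by the gains
\begin{equation}
\label{kstar}
k_n^*=P_{-n}/Z_{-n},\qquad n=-1,0,1.
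\end{equation}
For these values $e_0$ drops out of the three equations
$(Pe)_n-k_n^*(Ze)_n=F_n$, $n=-1,0,1$, where $F_n$ is an arbitrary forcing. Given
$e_{-2},e_{-1}$, and given $e_{-3}$ through $(Ze)_{-2}=0$, these equations
determine $e_1,e_2,e_3$. We define numbers $\psi_n$ and a vector $\bm\beta$ by
\begin{equation}
\label{psi}
(Ze)_2/Z_1=\sum_{n=-1}^{1}\psi_nF_n+\bm\beta\cdot(e_{-2},e_{-1}).
\end{equation}
We call a point $(r,p)\in\Omega$ generic if it satisfies three conditions:
\begin{itemize}
\item[(G1)] $S(\zeta)\ne0$, $\hat P(\zeta)\ne0$, and $\hat P$ vanishes at no root
of unity other than $1$;
\item[(G2)] the map $(r,p)\mapsto\zeta$ has a nonzero Jacobian;
\item[(G3)] $\sum\psi_n\ne0$, $\sum\psi_nZ_{-n}^2\ne0$, and $\bm\beta\ne0$.
\end{itemize}

Generic points are dense. By Baire's theorem it suffices to check that none of
the countably many analytic functions involved vanishes identically. At $r=0$ we
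have $u=W$, $w=0$, and ${\cal D}(v_1,v_2)=-v_1(1-q,2p)/\alpha$. Therefore
\[
Z=\frac{2p}{\alpha}(2\lambda+1+\lambda^{-1}),\qquad
S=\frac{4Wp}{\alpha}(\lambda+1),\qquad
P=2\lambda\hat P=-2Wp\,(\lambda-1)\Big(\lambda-\frac{1-q}{1+q}\Big),
\]
which settles (G1). For (G3) we take also $q=1$ and normalize
$Z=2\lambda+1+\lambda^{-1}$ and $P=\lambda^2-\lambda$. The three equations become
$e_1+(e_{-1}+e_{-2})/2=F_{-1}$, $e_2-e_1=F_0$, and $e_3-e_2=F_1$. Thus
$(\psi_{-1},\psi_0,\psi_1)=(2,3/2,1)$ and $\bm\beta=(-1,-1)$. For (G2) we expand
Eq.~(\ref{Z}), with $\chi$ taken at $s=0$:
\[
\frac{2Z_0}{Z_1}=1-r\,\frac{3\alpha^2-\alpha+16\chi-4}{2\alpha}+O(r^2),\qquad
\frac{2Z_{-1}}{Z_1}=1-r\,\frac{\alpha^2-3\alpha+4}{2\alpha}+O(r^2).
\]
The two coefficients of $r$ are not proportional as functions of $\alpha$. Hence
the Jacobian of these two ratios, which determine $\zeta$, does not vanish
identically at the first order in $r$.

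Next we construct orbits of an even period $N\ge8$. The impacts $n=-1,0,1$
(mod $N$) will be called the cluster. The $n$th flight will be longer than $T$ by
about $j_n$ driving periods, where $j$ is an $N$-periodic sequence of integers.
To leading order this requires $T(W_n-W)=h\bar\eta_n$, with
$\bar\eta=2\pi\hat PZ^{-1}j$. The operator $Z$ is invertible on periodic
sequences by Eq.~(\ref{zeta}). We claim that {\it arbitrarily close to any generic
point there is a point $(r,p)$, together with an integer sequence $j$, such that}
\begin{equation}
\label{labels}
\bar\eta_{-1}=\bar\eta_0=\bar\eta_1>\bar\eta_n\ \ \text{outside the cluster},
\qquad
\det\frac{\partial(\bar\eta_0-\bar\eta_{-1},\ \bar\eta_1-\bar\eta_0)}
{\partial(r,p)}\ne0 .
\end{equation}

To see this, first allow real $j$ at the generic point itself. By (G1),
$\bar\eta$ can be any periodic sequence up to an additive constant. So the
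inequalities define a nonempty open cone in the linear space defined by the two
equalities. The determinant is a quadratic form on that space, and we only need
to show that the form is not zero. Let $\iota$ be the periodic unit impulse at
$n=N/2$, and take $j=Z\iota$. Then $\bar\eta=2\pi\hat P\iota$ vanishes on the
cluster. For $|n|\le N/2$ we have $(Z^{-1}\iota)_n={\rm Re}(c\,\zeta^n)$ with
$c\ne0$. Differentiating at fixed $j$, and using
$(\partial Z)(\zeta)=-Z'(\zeta)\partial\zeta$, we get on the cluster
\[
\partial\bar\eta_n=-2\pi\big(\hat P\,(\partial Z)\,Z^{-1}\iota\big)_n
=2\pi\,{\rm Re}\big[c\,\hat P(\zeta)Z'(\zeta)\,\zeta^n\,\partial\zeta\big].
\]
Since $\zeta$ is not real, (G1) and (G2) imply that the determinant is nonzero.
Hence some real $j$ satisfies all of (\ref{labels}). We replace it by a nearby
rational sequence and restore the two equalities by a small change of $(r,p)$.
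Multiplication by a common denominator proves the claim.

Fix such $j$, put $\varepsilon=\sqrt h$, and let $\xi=(\xi_{-1},\xi_0,\xi_1)$ be
free parameters. We look for a periodic solution of Eqs.~(\ref{law}) and
(\ref{vel}) of the form
\begin{equation}
\label{ansatz}
\begin{gathered}
T_n=T+2\pi hj_n+h(\theta_{n+1}-\theta_n),\qquad s_n=s+h\bar\sigma_n,\qquad
V=W+h\mu,\\
\theta_n=h\xi_n\ \text{ in the cluster},\qquad
\theta_n=\varepsilon\varphi_n\ \text{ outside}.
\end{gathered}
\end{equation}
The $2N$ unknowns are $\bar\sigma_n,\varphi_n,\mu,r,p$. The quantities $T,s,W$,
and $\gamma$ are the functions (\ref{cycle}) and (\ref{sgam}) of $(r,p)$. After
division by $h$, the equations are analytic in $\varepsilon$. At $\varepsilon=0$
they read
\[
{\bf a}\bar\sigma+2\pi\hat{\bf b}j+{\bf d}\,T(\mu-W\varphi^2/2)=0,
\]
with $\varphi=0$ in the cluster. They fix $\bar\sigma$ and reduce to
$T(\mu-W\varphi_n^2/2)=\bar\eta_n$. By (\ref{labels}) there is a nondegenerate
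solution, with $\varphi_n>0$ outside the cluster. The implicit function theorem
continues it analytically in $(\varepsilon,\xi)$, and at $\varepsilon=0$ it does
not depend on $\xi$. It is a true billiard orbit whenever $T/(\pi h)$ is an odd
integer; we impose this condition last. The gains
$k_n=-TV\sin\theta_n/h$ along the orbit are
\begin{equation}
\label{gains}
k_n=-TW\xi_n+O(\varepsilon)\ \text{ in the cluster},\qquad
k_n=-TW\varphi_n/\varepsilon+O(1)\ \text{ outside}.
\end{equation}
In what follows, the constants in $O(\cdot)$ may depend on everything except
$\varepsilon$.

The linearization about this orbit has the form (\ref{lin}), with coefficients
perturbed by $n$-dependent terms $O(\varepsilon)$. The representation
(\ref{flat}) survives the perturbation. Indeed, a solution of the constraint
supported on three consecutive impacts has six components, subject to five
equations. At $\varepsilon=0$ these equations have rank five, because $Z$ and $S$
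have no common root. So the solution given by a unit impulse in $e$ continues
analytically, and we take the continued solutions as a basis. The state
$(\sigma_{n-1},\tau_{n-1},\sigma_n,\tau_n)$ is then an invertible linear function
of $(e_{n-2},\dots,e_{n+1})$, since at $\varepsilon=0$ its matrix is the
Sylvester matrix of $Z$ and $S$. Keeping the symbols $P$ and $Z$ for the perturbed
operators, we can write the $n$th linearized collision exactly as
\begin{equation}
\label{row}
(Pe)_n=k_n(Ze)_n .
\end{equation}
This equation determines $e_{n+2}$. The Jacobian of the step is
$P_{-2}/P_2+O(\varepsilon)$, whatever the size of $k_n$.

Consider first the $L=N-3$ impacts $n=2,\dots,N-2$ between two clusters. They map
$(e_0,\dots,e_3)$ to $(e_{N-3},\dots,e_N)$. We divide Eq.~(\ref{row}) by $k_n$
and solve it as a boundary value problem for $e_3,\dots,e_{N-1}$, given
$e_0,e_1,e_2$, and $e_N$. At $\varepsilon=0$ this is the triangular system
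$(Ze)_n=0$, which contains neither $e_0$ nor $e_N$. Hence the solution is analytic
in $(\varepsilon,\xi)$, and the coefficients of $e_0$ and $e_N$ in it are
$O(\varepsilon)$. Denote by $1/K$ the coefficient of $e_N$ in $e_3$. Forward
iteration from $(0,0,0,1)$ shows that
$K=(1+O(\varepsilon))\prod_{n=2}^{N-2}(k_nZ_1/P_2)$, so $|K|$ is of the exact
order $\varepsilon^{-L}$. Denote by $C$ the matrix with which $(e_1,e_2)$ enters
$(e_{N-2},e_{N-1})$. It tends to $C_0^L$, where $C_0$ is the companion matrix of
$Z$, with eigenvalues $\zeta,\bar\zeta$.

We introduce coordinates $(\hat x,\hat{\bf y},\hat z)$ at the exit from a cluster
and $(x,{\bf y},z)$ at the entrance to the next one. Put $\hat x=e_0$ and $x=e_N$.
Let $\hat z$ be $e_3$ minus the part contributed by $e_0,e_1,e_2$ in the boundary
value problem. Let ${\bf y}$ be $(e_{N-2},e_{N-1})$ minus the part contributed by
$e_N$, and put $\hat{\bf y}=C^{-1}{\bf y}$; this equals $(e_1,e_2)$ plus a multiple
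of $e_0$. Finally, write $e_{N-3}$ in terms of $e_0,{\bf y},x$, and let $z$ be
$e_{N-3}$ minus the last two contributions. Both changes of coordinates have
determinant one. As $\varepsilon\to0$ they tend to
\[
\hat{\bf y}=(e_1,e_2),\quad \hat z=(Ze)_2/Z_1,\qquad
{\bf y}=(e_{N-2},e_{N-1}),\quad z=(Ze)_{N-2}/Z_{-1}.
\]
In these coordinates the $L$ linearized steps are exactly
\begin{equation}
\label{diag}
x=K\hat z,\qquad {\bf y}=C\hat{\bf y},\qquad z=\Delta\,\hat x/K .
\end{equation}
Comparison of determinants gives $\Delta\to[r^2(2r-1)/|\zeta|^2]^L$. By
Eq.~(\ref{zeta}), this limit is smaller than $100^{-L}$ in modulus.

Now we tune the cluster. Its three steps preserve $e_0$, so $\hat x=x$. At
$\varepsilon=0$ and $k_n=k_n^*$ they send the $x$ axis to the $\hat x$ axis, by
Eq.~(\ref{kstar}). Being invertible, they then map $({\bf y},z)$ invertibly to
$(\hat{\bf y},\hat z)$. A change of $k_n$ acts on the $x$ axis as the forcing
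$F_n=Z_{-n}\,x\,\delta k_n$. The response of $(e_1,e_2,e_3)$ to the three forcings
is triangular, with the diagonal $1/P_2$. So the implicit function theorem
applies: for any prescribed ${\bf t}\in\mathbb R^2$ there is an analytic
$\xi(\varepsilon)$, with $k_n\to k_n^*$, such that the cluster maps
\begin{equation}
\label{tune}
(x,{\bf y},z)=(1,0,0)\quad\text{to}\quad
(\hat x,\hat{\bf y},\hat z)=(1,\ {\bf t}/K,\ 0).
\end{equation}
With this choice, $T/(\pi h)$ is a continuous function of $\varepsilon$ which
tends to infinity as $\varepsilon\to0$. It is therefore an odd integer along a
sequence $\varepsilon\to0$. We take $\varepsilon$ from that sequence and fix
$\omega$ and $\gamma$ accordingly.

It remains to include the nonlinear terms. We measure deviations from the periodic
orbit in the scales
\begin{equation}
\label{scale}
\rho=h^2/K,\quad \vartheta=\rho/K=\rho^2/h^2,\qquad
x=\rho X,\quad {\bf y}=\vartheta{\bf Y},\quad z=\vartheta U,\quad
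\delta V=\vartheta\nu,
\end{equation}
and let $(X,{\bf Y},U,\nu)$ range over a bounded complex domain. Here $\delta V$
is a change of the amplitude at fixed frequency. Suppose that the states are
$O(\rho)$, and that $\tau_n=O(\varepsilon\rho)$ outside the cluster. Then
$\delta W_n=O(\rho)$, and the expansion of $V\cos\theta_n$ gives
\begin{equation}
\label{force}
\eta_n=k_n\tau_n+F_n,\qquad
F_n=T\Big(\delta V-\frac{W\tau_n^2}{2h^2}\Big)+O(\varepsilon\vartheta)
=O(\vartheta).
\end{equation}
The nonlinear part of $\delta D_n$, and its change due to $\delta V$, are
$O(\rho^2/h+h\vartheta)$. The equations (\ref{law}) and (\ref{vel}) depend
analytically on $s_n,T_n,D_n,W_n$, so their remaining nonlinear terms are
$O(\rho^2)$. Therefore each true step differs from the linear step with the
forcing $F_n$ by $O(h\vartheta)$.

We verify the assumed bounds step by step. In the cluster the gains are bounded,
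and $e_n=O(\varepsilon\rho)$ for $0<|n|\le3$. Thus
$\tau_n=Z_{-n}\rho X+O(\varepsilon\rho)$, and
\begin{equation}
\label{Fn}
F_n=\vartheta\,T(\nu-WZ_{-n}^2X^2/2)+O(\varepsilon\vartheta).
\end{equation}
By Eq.~(\ref{tune}), the exit state has $\hat x=\rho X+O(h\vartheta)$ and
$\hat{\bf y},\hat z=O(\vartheta)$. Its linear continuation has $e_N=O(\rho)$ by
Eq.~(\ref{diag}). The boundary value problem then gives $e_n=O(\rho)$ throughout,
and Eq.~(\ref{row}) gives $\tau_n=O(\varepsilon\rho)$. Each true step adds an
error $O(\vartheta)$, and each later step multiplies it by $O(1/\varepsilon)$. The
accumulated error is thus at most
$O(\varepsilon^{1-L}\vartheta)=O(\varepsilon\rho)$, which closes the induction.
Consequently the true orbit satisfies Eq.~(\ref{row}), divided by $k_n$, with
errors $O(\varepsilon\vartheta)$ for $n=2,\dots,N-2$. The boundary value problem
has a bounded inverse, so the true orbit obeys
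\[
x/K=\hat z+O(\varepsilon\vartheta),\qquad
{\bf y}=C\hat{\bf y}+O(\varepsilon\vartheta),\qquad
z=\Delta\hat x/K+O(\varepsilon\vartheta)
\]
at the entrance to the next cluster.

We combine these relations with Eqs.~(\ref{psi}), (\ref{tune}), and (\ref{Fn}).
As $\varepsilon\to0$, the map ${\cal P}^N$ converges to
\begin{equation}
\label{limit}
\begin{split}
X'&=c_1\nu-c_2X^2+\bm\beta\cdot{\bf Y}+\beta_0U,\\
{\bf Y}'&=C_0^L\,({\bf t}X+E{\bf Y}+{\bf f}_0U+{\bf f}_1\nu+{\bf f}_2X^2),\\
U'&=\Delta X .
\end{split}
\end{equation}
Here $c_1=T\sum\psi_n$ and $c_2=\frac12TW\sum\psi_nZ_{-n}^2$ are nonzero by (G3).
These numbers, as well as $\bm\beta$, $\beta_0$, the matrix $E$, and the vectors
${\bf f}_i$, come from the cluster alone. They are continuous in $(r,p)$ and
independent of $L$ and $j$. The convergence is uniform on complex domains, so by
Cauchy's estimates it holds with all derivatives.

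To reach the form (\ref{henon}), we multiply $X,{\bf Y},U$ by $c_2$ and put
$M_1=c_1c_2\nu$. Choose a basis ${\bf g}_1,{\bf g}_2$ with
$\bm\beta\cdot{\bf g}_1=1$ and $\bm\beta\cdot{\bf g}_2=0$. Then
$E{\bf g}_2\ne0$, because the cluster maps $({\bf y},z)$ invertibly. Since $C_0$
has no real eigenvector, $G=\bm\beta\cdot C_0^LE{\bf g}_2$ equals
${\rm Re}(c'\zeta^L)$ with $c'\ne0$. Since $\zeta^2$ is not real, $G\ne0$ for
infinitely many odd $L$. For such $L$ we set
\[
{\bf Y}=(Y_1-\beta_0U)\,{\bf g}_1+Y_2\,{\bf g}_2/G,\qquad
{\bf t}=C_0^{-L}(M_2\,{\bf g}_1+B\,{\bf g}_2/G).
\]
As $G=O(|\zeta|^L)$, the map (\ref{limit}) becomes ${\cal H}$, up to terms whose
coefficients are bounded by a constant independent of $L$ times $|\zeta|^L$.

The choices are made in the following order. We take a generic point with $r>0.01$
and $\gamma$ in the interior of $I$, and then $L$ so large that the last error is
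below the required accuracy. Next we move slightly to a point satisfying
(\ref{labels}). This preserves $G\ne0$, (G3), and $S(\zeta)\ne0$. Finally we take
$\varepsilon$ small. Every step is injective near the orbit because $P_{-2}\ne0$.
Its Jacobian in the variables $(s,t)$ is the ratio of the determinants of the
derivatives of Eq.~(\ref{law}) with respect to $(s_{n-1},t_{n-1})$ and
$(s_{n+1},t_{n+1})$. This ratio does not contain the gain and tends uniformly to
$r^2(2r-1)$. The Proposition is proved.

We can now determine the Lyapunov exponents and the Kaplan--Yorke dimension. The
closeness asserted in the Proposition persists under small changes of $\gamma$
and $\omega$, and the interval $I$ is arbitrary. So each of (a), (b), and (c),
once derived from this closeness, holds on an open and dense set of $\gamma$. The
intersection of the three sets is again open and dense. For (c) it suffices to
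note that ${\cal H}$ has an attracting fixed point when $M_1=M_2=B=0$.

For (a) we use the theorem of Wang and Young \cite{wy}; see also Theorem~1 of
Ref.~\cite{ly}. It concerns a $C^3$ family of maps $F_a(X,{\bf w})$ from the
product of an interval and a disk into the interval. Assume that $F_{a^*}(X,0)$ is
a Misiurewicz map, that the family unfolds it transversally, and that
$\partial_{\bf w}F_{a^*}\ne0$ at its critical points. Then every family of
embeddings which is sufficiently $C^3$ close to $(F_a,0)$, and has a bounded ratio
of Jacobians, has an SRB measure for a positive-measure set of $a$. By definition,
such a measure has a positive Lyapunov exponent and is absolutely continuous along
the unstable manifolds.

We take $M_2=B=0$ and rescale $Y_2$ so that the second component of ${\cal H}$
becomes as small as we wish. Then ${\cal P}^N$ is arbitrarily close to
$(M_1-X^2+Y_1,0,0,0)$. We choose $M_1^*<2$ at which the critical orbit of
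$M_1-X^2$ falls on a repelling fixed point. This is a Misiurewicz parameter, and
transversality holds there \cite{dh}. The derivative with respect to $Y_1$ equals
one, so the theorem applies. The derivative of ${\cal P}^N$ is close to a matrix of
rank one and thus contracts all areas. Hence $\lambda_1+\lambda_2<0$ and
$\lambda_2<0$. An ergodic component of the SRB measure therefore has no zero
exponent, and its basin has positive volume \cite{ps}. This proves (a).

For (b) we use Theorem~4 of Capi\'nski, Turaev, and Zgliczy\'nski \cite{ctz},
which completed the work of Ref.~\cite{gost}. It states that, for an open set of
$(M_1,M_2,B)$, the three-dimensional H\'enon map has a pseudohyperbolic discrete
Lorenz attractor. In particular, the map has a compact trapping region with a
dominated splitting into a contracted line and a plane in which areas grow
exponentially. Equivalently, there is a cone of two-dimensional planes at each
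point, such that some iterate maps the cones strictly into one another and expands
the area in each of these planes.

For ${\cal H}$ we multiply the trapping region by $|U|\le1$, and we admit all
planes which are graphs of slope at most one over the planes of the cone. Since
${\cal H}$ annihilates the $U$ direction, a sufficiently high iterate again
preserves the cones strictly and expands these areas. Both properties, and the
trapping, are open in the $C^1$ norm. They therefore hold for ${\cal P}^N$ on an
open set of $(A,\omega)$. Along every orbit in the region some area grows
exponentially, and hence so does the norm of the derivative. Every ergodic measure
has $\lambda_1+\lambda_2>0$, which gives $D_{KY}>2$. This completes the proof of
the Theorem.

We have shown that the shape of the wall does not separate regular from chaotic
motion in the driven inelastic billiard. The parabola, the wedge, and the
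hyperbola all support stable cycles, strange attractors with $D_{KY}<2$, and
robust strange attractors with $D_{KY}>2$. Both ranges of the dimension found
numerically in Ref.~\cite{gs} are thus realized in each container. The result has
limits. The construction needs three adjustable parameters, so it covers an open
and dense set of steepnesses, which has $\gamma=1$ in its closure but is not shown
to contain it. The attractors are small and occur at high frequencies, which we
have not estimated. They are not the large attractors seen at the experimental
frequencies, and they do not contradict the regular motion observed there in the
parabola. Part (b) inherits the computer assistance used in Ref.~\cite{ctz}.
Whether the same conclusions hold for the collision law with friction and rotation
of Ref.~\cite{har} is not decided here.

\end{document}
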